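\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{{\mathbb S^2}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ran}{ran}
\newcommand{\step}[1]{\par\smallskip$\bullet$\ \underline{\textit{#1}}}

\begin{document}

\title[Singular extremal horizons]{Generic static extremal black holes in anti-de Sitter space are singular}
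\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Horowitz, Kolanowski and Santos predicted that almost all extremal black holes in anti-de Sitter space are singular. We prove this for static solutions of the four-dimensional Einstein--Maxwell equations with a spherical horizon. For a residual set of boundary metrics and chemical potentials, every such solution has infinite tidal forces at the horizon and admits no $C^2$ extension. No spatial symmetry or smallness is assumed. We also construct such solutions for all boundary data near those of an extremal Reissner--Nordstr\"om--AdS black hole of arbitrary radius.
\end{abstract}

\maketitle

\section{Introduction}

We show in this paper that the horizon of a static extremal black hole with negative cosmological constant is generically a curvature singularity. The proofs use elliptic theory on manifolds with cylindrical and conformally compact ends, for which \cite{LM,Mel} and \cite{MazE} provide the background.

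Let $\Sigma=\R_s\times\Sph$. On $\R_t\times\Sigma$, we study static, purely electric solutions $\mathbf g=-V^2dt^2+h$, $\mathbf F=d\phi\wedge dt$ of
\begin{equation}\label{EM}
 \Ric(\mathbf g)+3\mathbf g=2(\mathbf F\circ\mathbf F)^\circ,\qquad \dv\mathbf F=0.
\end{equation}
Here $(\mathbf F\circ\mathbf F)_{ij}=\mathbf F_{ik}\mathbf F_j{}^k$, and ${}^\circ$ denotes the trace-free part. The basic example is the extremal Reissner--Nordstr\"om--AdS solution of radius $a>0$, given on $r>a$ by
\begin{equation}\label{RN}
\begin{gathered}
 V^2=f,\qquad h=f^{-1}dr^2+r^2g_\Sph,\qquad \phi=Q(a^{-1}-r^{-1}),\\
 f=r^{-2}(r-a)^2(r^2+2ar+1+3a^2),\qquad Q=a\sqrt{1+3a^2}.
\end{gathered}
\end{equation}
Put $\kappa=(1+6a^2)^{-1}$ and $\rho=e^s=(r-a)/(\kappa a^2)$. As $\rho\to0$, this solution approaches the $\mathrm{AdS}_2\times\Sph$ \emph{throat}
\begin{equation}\label{throat}
 V^2=\kappa a^2\rho^2,\qquad h=\kappa a^2ds^2+a^2g_\Sph,\qquad\phi=\kappa Q\rho .
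\end{equation}

At the other end one may prescribe \emph{boundary data} $b=(q,\mu)$, consisting of a smooth Riemannian metric $q$ and a smooth function $\mu$ (the chemical potential) on $\Sph$. We write $\cB$ for the space of these, with the $C^\infty$ topology. The corresponding model, with $x=e^{-s}$, is
\begin{equation}\label{infty}
 V=x^{-1},\qquad h=x^{-2}(dx^2+q),\qquad \phi=\mu .
\end{equation}
The data of \eqref{RN} are $b_a=(g_\Sph,\sqrt{1+3a^2})$.

We encode $(V,h,\phi)$ in the Riemannian pair $\Psi=(g,A)=(V^2d\tau^2+h,\phi\,d\tau)$. Using a fixed partition of unity in $s$, let $\Psi_{b,a}$ be the pair given by \eqref{throat} for $s\leq-1$ and by \eqref{infty} for $s\geq1$. Extend $\rho$ to a positive function equal to $1$ for $s\geq0$. Let $H^j$ be the Sobolev space of $\tau$-independent tensors, defined using the metric of $\Psi_{b,a}$ and the measure $V\,d\mathrm{vol}_h$ on $\Sigma$, and put
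\[
 H^j_\delta=\rho^{\delta+1/2}H^j .
\]
Up to equivalence of norms, this does not depend on $b,a$. Let $\cA_\delta$ consist of the tensors which lie in $H^\infty_\delta=\bigcap_jH^j_\delta$ together with all their iterated Lie derivatives along rotations of $\Sph$. Elements of $\cA_\delta$ have pointwise norm $O(\rho^\delta)$ in the throat and $O(x^{3/2})$ at infinity. Conversely, bounds $O(\rho^{\delta'})$ with $\delta'>\delta$ and $O(x^2)$ imply membership in $\cA_\delta$. Such bounds on fields are always understood to persist under differentiation along $\pa_s$ and rotations.

\begin{definition}[Static extremal black holes]\label{Def}
A \emph{static extremal black hole} with boundary data $b$ and radius $a$ is a solution of \eqref{EM} such that $\Psi-\Psi_{b,a}\in\cA_\eps$ for some $\eps>0$.
\end{definition}

Thus we require convergence to \eqref{throat} at some power rate, but no regularity at the horizon. This is the behavior of a smooth static degenerate horizon, whose near-horizon geometry is \eqref{throat} up to the sign of $\phi$; see \cite{KL}. Define $\gamma=\gamma(a)>0$ by
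\begin{equation}\label{gamma}
 \gamma(\gamma+1)=1+6\kappa-\sqrt{1+12\kappa+12\kappa^2}.
\end{equation}
Since $0<\kappa<1$, the right hand side lies in $(0,2\kappa)$, so $0<\gamma<1$. Our main result is the following.

\begin{thm}[Generic singularity of the horizon]\label{ThmA}
There is a residual subset of $\cB$ such that every static extremal black hole with boundary data in this subset has the following properties.
\begin{enumerate}
\item Along each incomplete timelike geodesic $c$, one has $\rho\to0$, and the projection of $c$ to $\Sph$ tends to a point $\theta$. There is a spherical harmonic $Y\neq0$ of degree $2$, independent of $c$, such that the tidal operator $R_{\dot c}=R(\cdot,\dot c)\dot c$ satisfies
\begin{equation}\label{tidal}
 \bigl(\tr R_{\dot c}^2\bigr)^{1/2}=\bigl(C|(\nabla^2Y)^\circ(\theta)|+o(1)\bigr)\lambda^{\gamma-2},\qquad\lambda\to0.
\end{equation}
Here $\lambda$ is the remaining proper time, and $C>0$ depends only on $a$ and the energy of $c$. The tensor $(\nabla^2Y)^\circ$ has at most four zeros, and the geodesics for which $\theta$ is not one of them are dense among the incomplete ones.
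\item The spacetime is not isometric to a proper open subset of a connected Lorentzian manifold with a $C^2$ metric.
\end{enumerate}
\end{thm}

The second result shows that this statement is not vacuous.

\begin{thm}[Existence]\label{ThmB}
For every $a>0$, all $b$ in a neighborhood of $b_a$ in $\cB$ are the boundary data of a static extremal black hole of radius close to $a$.
\end{thm}

In particular, \eqref{RN} is a limit of solutions with singular horizons. All scalar polynomial curvature invariants of these solutions are bounded.

The phenomenon in Theorem~\ref{ThmA} was predicted by Horowitz--Kolanowski--Santos \cite{HKS}. They computed the exponent \eqref{gamma} and the resulting tidal divergence for the linearized equations on \eqref{throat}, and supported the nonlinear claim by a scaling argument and by numerical solutions at low temperature. Linear perturbations of planar horizons had been treated in \cite{MOK}, and the regularity of deformed horizons is reexamined in \cite{Reg}. The results of Li--Lucietti \cite{LL}, Kolanowski \cite{Kol} and Katona \cite{Kat} concern Taylor expansions at a horizon which is assumed to be smooth. Black holes with prescribed conformal infinity were constructed by Anderson--Chru\'sciel--Delay \cite{ACD} and Chru\'sciel--Delay--Klinger \cite{CDK}, for nonzero surface gravity. We are not aware of an earlier proof of either theorem above.

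Analysis in the throat shows that $\rho^\gamma$ is the slowest admissible rate, but not that it occurs. This is a global question, which we answer by an index count. The solutions in which the $\rho^\gamma$ term is absent solve a Fredholm problem of negative index (\S\ref{SL}). This problem is transversal when the boundary data are allowed to vary, and so generically it has no solutions (\S\ref{SG}). The derivation of transversality from unique continuation at infinity follows Anderson \cite{And}. For the unique continuation itself, we adapt to \eqref{EM} the argument of Biquard \cite{Biq}, which rests on Mazzeo's Carleman estimate \cite{MazU}; see also \cite{AH}. Theorem~\ref{ThmB} follows from a monotonicity formula for static perturbations of \eqref{RN} (\S\ref{SE}).

\begin{rmk}[Scope]
The discussion in \cite{HKS} also covers rotating black holes and other horizon topologies, which we do not treat. We make no claim about extensions of regularity below $C^2$.
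\end{rmk}

\section{The linearized equations}\label{SL}

All perturbations $w=(k,\psi\,d\tau)$ are static: they are independent of $\tau$, and $k(\pa_\tau,\cdot)$ vanishes on $T\Sigma$. All vector fields are vector fields on $\Sigma$. With $F=dA$, the system \eqref{EM} is equivalent to
\[
 \cE(\Psi):=\bigl(\Ric(g)+3g+2(F\circ F)^\circ,\ d^*F\bigr)=0.
\]
Let $J(k,\psi\,d\tau)=(k-\frac12(\tr k)g,-4\psi\,d\tau)$. Then $-J\cE$ is the gradient of the action $\int(\mathrm{scal}_g+6+F_{ij}F^{ij})$. Set
\[
 DX=(\cL_Xg,\cL_XA),\qquad B=D^*J,\qquad \beta w=-\dv k+\tfrac12d\tr k .
\]
Diffeomorphism invariance gives the Bianchi identity $B_\Psi\cE(\Psi)=0$ for every $\Psi$.

In this section we fix a static extremal black hole $\Psi$ and let $L$ be the linearization of $\cE$ at $\Psi$. Following \cite{GL}, we introduce the gauge-fixed operators
\[
 Pw=Lw+(\tfrac12\cL_{\beta w}g,0),\qquad G=\beta D=\nabla^*\nabla-\Ric .
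\]
Both are elliptic. The metric component of $2Pw$ is $\Delta_Lk+6k$ plus four times the variation of $(F\circ F)^\circ$, where $\Delta_L$ is the Lichnerowicz Laplacian. The operators $JL$, $JP$ and $G$ are formally symmetric, and
\begin{equation}\label{ids}
 LD=0,\qquad BL=0,\qquad B(\tfrac12\cL_Xg,0)=GX,\qquad BP=G\beta .
\end{equation}
The dual of $H^j_\delta$ is $H^{-j}_{-1-\delta}$.

\subsection{Indicial roots in the throat}

Let $P_0,G_0,\beta_0$ be the operators associated with \eqref{throat}. In the frame $\omega^0=\rho\,d\tau$, $\omega^1=ds$, they are translation invariant in $s$. An \emph{indicial root} is a number $z$ for which there is a nonzero solution whose frame components are $\rho^z$ times a tensor on $\Sph$.

\begin{lemma}[Indicial roots]\label{Roots}
The indicial roots of $P_0$ are real and symmetric under $z\mapsto-1-z$. Those in $(-1,\gamma]$ are $0$, with multiplicity $10$, and $\gamma$, with multiplicity $5$. The solutions for $z=\gamma$ are $\rho^\gamma u_Y$, with $u_Y$ depending linearly on a spherical harmonic $Y$ of degree $2$. The roots of $G_0$ are among those of $P_0$, and the only one in $(-1,\gamma]$ is $0$, with multiplicity $6$.
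\end{lemma}

We write $\gamma'=\gamma'(a)$ for the next root after $\gamma$.

\begin{proof}
Divide $g$ by $\kappa a^2$ and $A$ by $\sqrt{\kappa a^2}$. The metric becomes the product $g_H+g_S$ of surfaces of curvatures $-1$ and $\kappa$. The constant $3$ in $\cE$ becomes $(1-\kappa)/2$, and $F=e\,\omega^1\wedge\omega^0$ with $2e^2=1+\kappa$. Write the perturbation as
\[
 k=\tfrac12k_Hg_H+\tfrac12k_Sg_S+k_H^\circ+k_S^\circ+\omega^1\otimes m+m\otimes\omega^1,\qquad \psi\,d\tau=\alpha\,\omega^0,
\]
where $k_H^\circ,k_S^\circ$ are trace-free tensors on the factors and $m$ is a $1$-form on $\Sph$. The components of $P_0w$, with the metric ones doubled, are
\begin{gather*}
 (\nabla^*\nabla-2)k_H^\circ,\qquad(\nabla^*\nabla+2\kappa)k_S^\circ,\\
 (\nabla^*\nabla-2\kappa)k_H+8e(\pa_s+1)\alpha,\qquad
 (\nabla^*\nabla-2\kappa)k_S+4e^2k_H-8e(\pa_s+1)\alpha,\\
 (\nabla^*\nabla-1-\kappa)(\omega^1\otimes m)+4e\,\omega^1\otimes d_S\alpha,\\
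 -\pa_s\bigl((\pa_s+1)\alpha+\tfrac e2(k_S-k_H)\bigr)-\dv_S(d_S\alpha-em).
\end{gather*}
Consider $\rho^z$ times tensor harmonics built from a harmonic $Y$ of degree $\ell$, and put
\[
 y=z(z+1),\qquad\nu=\kappa\ell(\ell+1),\qquad n=\nu-y,\qquad p=n-2\kappa .
\]
On scalars, $k_H^\circ$, $k_S^\circ$ and $\omega^1\otimes m$, the operator $\nabla^*\nabla$ acts by $n$, $n+4$, $n-4\kappa$ and $n+1-\kappa$, respectively. Thus $P_0$ acts by $n+2$ on $k_H^\circ$, by $p$ on $k_S^\circ$ (for $\ell\geq2$), and by $p$ on coexact $m$ (for $\ell\geq1$). For $\ell\geq1$, the coefficients $(k_H,k_S,m_0,\alpha)$ of $(Y,Y,dY,Y)$ are acted on by
\begin{equation}\label{matrix}
 \begin{pmatrix}p&0&0&8e(z+1)\\4e^2&p&0&-8e(z+1)\\0&0&p&4e\\ez/2&-ez/2&-e\nu&n\end{pmatrix},
\end{equation}
whose determinant is $p(n+2)\bigl(n(n+2)-2(1+\kappa)\nu\bigr)$. For $\ell=0$ the third row and column are absent, and the determinant is $n(n+2)^2$.

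The roots are therefore given by
\[
 y=\nu+2,\qquad y=\nu-2\kappa\ \ (\ell\geq1),\qquad y=\nu+1\pm\sqrt{1+2(1+\kappa)\nu}.
\]
The last expression with the minus sign is convex in $\nu$ and vanishes for $\ell=0,1$. It increases for $\ell\geq1$, and for $\ell=2$ it equals $\gamma(\gamma+1)<2\kappa$. All other nonzero values of $y$ are at least $\min(2,4\kappa)$. Hence $\gamma$ is the first positive root, and it is simple for each of the five harmonics of degree $2$. At $z=0$, the total determinant vanishes to order $1$ for $\ell=0$ and to order $3$ for each of the three harmonics of degree $1$.

Finally, $G_0$ acts by $n+2$ on multiples of $\omega^1$, and by $p$ on exact and coexact $1$-forms on $\Sph$.
\end{proof}

\subsection{Fredholm theory}

Near $x=0$, the curvature of $g$ is $-1+O(x^{3/2})$, and $|F|=O(x^{3/2})$. Up to terms with small coefficients, $2P$ therefore acts as $\nabla^*\nabla-2$ on trace-free $k$ and as $\nabla^*\nabla+6$ on $\tr k$. Likewise $P$ acts as $d^*d$ on $\psi\,d\tau$, and $G$ acts as $\nabla^*\nabla+3$. On sections supported near $x=0$, the inequalities of Kato and Hardy give $\nabla^*\nabla\geq\frac94-o(1)$ and $d^*d\geq\frac14-o(1)$. Hence
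\begin{equation}\label{coer}
 \langle Pw,w\rangle\gtrsim\|w\|_{H^1}^2,\qquad\langle GX,X\rangle\gtrsim\|X\|^2_{H^1}
\end{equation}
for $w,X$ supported in a sufficiently small collar of $x=0$.

\begin{lemma}[Fredholm property and regularity]\label{Fred}
If $\delta$ is not an indicial root, then $P,G\colon H^{j+2}_\delta\to H^j_\delta$ are Fredholm for all $j\in\mathbb Z$. For $0<\delta<\gamma'$, we have $\ind G=-6$, while $\ind P=-10$ if $\delta<\gamma$ and $\ind P=-15$ if $\delta>\gamma$. If $w\in H^j_\delta$ and $Pw\in\cA_\delta$, then $w\in\cA_\delta$.
\end{lemma}

\begin{proof}
Patch together an interior parametrix, the inverse of $P_0$ given by the Mellin transform, and the Dirichlet inverse on the collar given by \eqref{coer}. This yields an inverse modulo compact errors, and the same works for $G$. By symmetry, both indices vanish at $\delta=-\frac12$. By the relative index theorem \cite{LM}, \cite[Ch.~6]{Mel}, whose proof only involves the cylindrical end, the index drops by the multiplicity of each root that $\delta$ crosses. Now apply Lemma~\ref{Roots}.

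For the last claim, uniform local elliptic estimates give $w\in H^\infty_\delta$. Let $w_t$ be the difference quotients of $w$ along a rotation field $Z$. The Lie derivatives of $P$ along rotations have bounded coefficients, so $Pw_t$ is bounded in $H^0_\delta$. By \eqref{coer}, $w_t$ is bounded in $H^1_\delta$. Thus $\cL_Zw\in H^1_\delta$, and then $\cL_Zw\in H^\infty_\delta$ by ellipticity. Iterate.
\end{proof}

Near infinity we use geodesic coordinates \cite{GL}. For a new defining function $e^vx$, the condition $|d\log(e^vx)|_g=1$ is a noncharacteristic equation $\pa_xv=H(x,\theta,d_\theta v)$. Here $H$ is continuous in $x$, smooth in the other variables, and stays bounded under $x\pa_x$. The method of characteristics gives a solution $v=O(x^{3/2})$. Flowing along the gradient of $e^vx$, we obtain coordinates which differ from $(x,\theta)$ by $O(x^{5/2})$, and in which
\begin{equation}\label{FG}
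 g=x^{-2}(dx^2+\bar g),\qquad \bar g=\bar g_x=d\tau^2+q+O(x^{3/2}).
\end{equation}
This change of coordinates preserves $\cA_\delta$. Put $T=x\pa_x$. For $X=X^0T+X^i\pa_i$, we have
\begin{equation}\label{normal}
 (\cL_Xg)(T,T)=2TX^0,\qquad(\cL_Xg)(T,\pa_i)=\pa_iX^0+x^{-2}\bar g_{ij}TX^j .
\end{equation}
We say that $w$ is in \emph{normal gauge} if $k(T,\cdot)=0$ near $x=0$. By integration of \eqref{normal} from $x=0$ and Hardy's inequality, any $w\in\cA_\delta$ is put in normal gauge by subtracting $DX$, with $X\in\cA_\delta$ supported near $x=0$. By \eqref{normal} again, a Killing field which is square integrable near $x=0$ vanishes there, and hence everywhere. So $D$ is injective on every $H^j_\delta$.

\begin{prop}[Index modulo diffeomorphisms]\label{Index}
Let $0<\delta<\gamma'$, $\delta\neq\gamma$. Then $B\colon H^3_\delta\to H^2_\delta$ is onto, and $DH^6_\delta$ has a closed complement $\cS$ in $H^5_\delta$ with $\beta\cS\subset C_c^\infty$. The map
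\[
 L\colon\cS\to\ker B\subset H^3_\delta
\]
is Fredholm. Its index is $2$ if $\delta<\gamma$, and $-3$ if $\delta>\gamma$.
\end{prop}

\begin{proof}
By \eqref{ids}, $\ran B$ contains $\ran G$, so it is closed. Its annihilator lies in $\ker D=0$. Since $\beta D$ is Fredholm, $D$ has closed range. Choose a complement $W\subset C_c^\infty$ of $\ran G$ in $H^4_\delta$. Then $\beta^{-1}W+\ran D=H^5_\delta$, and $\beta^{-1}W\cap\ran D=D\ker G$ is finite-dimensional. Take for $\cS$ a closed complement of $D\ker G$ in $\beta^{-1}W$.

Let $d<\infty$ be the codimension of $\ran\beta\supset\ran G$ in $H^4_\delta$. By \eqref{ids}, $P$ restricts to $L\colon\ker\beta\to\ker B$, and the induced map of the quotient spaces is $G\colon\ran\beta\to H^2_\delta$. So $L|_{\ker\beta}$ is Fredholm of index $\ind P-(\ind G-d)$. The natural map $\ker\beta\to H^5_\delta/\ran D\cong\cS$ has kernel $D\ker G$ and cokernel $\ran\beta/\ran G$, so its index is $\ind G+d$. Therefore $L|_\cS$ is Fredholm of index $\ind P-2\ind G$, and Lemma~\ref{Fred} applies.
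\end{proof}

\subsection{Unique continuation}

\begin{prop}[Cauchy data at infinity]\label{UC}
Let $w\in\cA_\delta$ be in normal gauge with $Lw=0$. Near $x=0$, write $w=(x^{-2}k,x^{-1}\alpha\,d\tau)$. Then
\begin{equation}\label{exp}
 k=x^3k_3+O(x^{7/2}),\qquad\alpha=x^2\alpha_2+O(x^{7/2}),
\end{equation}
where $k_3,\alpha_2$ are smooth and independent of $x$, and $k_3$ is trace-free for $d\tau^2+q$. If $k_3=0$ and $\alpha_2=0$, then $w$ vanishes near $x=0$.
\end{prop}

\begin{proof}
\step{(1) The equations.} For the metric \eqref{FG}, the tangential, normal and mixed Einstein equations state that
\[
 T(T-3)\bar g-(\tr T\bar g)\bar g-2x^2\Ric(\bar g),\quad (T-2)\tr T\bar g,\quad x(\dv T\bar g-d\tr T\bar g)
\]
are quadratic forms in $T\bar g$ and the components of $F$ in the frame $T,x\pa_\tau,x\pa_i$. Traces and divergences refer to $\bar g$. Regard tensors as vector-valued functions via $\Sph\subset\R^3$. Let $\pa^{\leq j}$ denote the collection of derivatives of order at most $j$ along $T$ and $xZ$, with $Z$ a rotation field. Put $K=Tk$. Linearizing these equations and the Maxwell equation gives
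\begin{align}
 T(T-3)k-(\tr K)\bar g-2x^2\Ric'k&=\mathcal R(k,K,\pa^{\leq1}\alpha),\label{La}\\
 (T-2)\tr K&=\mathcal R(k,K,\pa^{\leq1}\alpha),\label{Lb}\\
 x(\dv K-d\tr K)&=\mathcal R(\pa^{\leq1}k,\pa^{\leq1}\alpha),\label{Lc}\\
 (T-1)(T-2)\alpha+x^2\Delta\alpha&=\mathcal R(\pa^{\leq1}k,\pa^{\leq1}\alpha).\label{Ld}
\end{align}
Here $\mathcal R$ stands for linear combinations with coefficients $O(x^{3/2})$, and $\Delta\leq0$ is the Laplacian of the spatial part $q_x$ of $\bar g$.

\step{(2) The expansion.} Suppose that $k,\alpha=O(x^p)$. The trace of \eqref{La} gives $(T-6)\tr K=O(x^{p+3/2})$, so $\tr K=O(x^{p+3/2})$ by \eqref{Lb}. Hence
\[
 T(T-3)k=O(x^{p+3/2}),\qquad(T-1)(T-2)\alpha=O(x^{p+3/2}).
\]
Starting from $p=\frac32$, integration yields first $p=2$ and then \eqref{exp} with $\tr k_3=0$. If $k_3=0$ and $\alpha_2=0$, there are no further roots, and iteration shows that $k,\alpha$ vanish to infinite order. Assume this from now on.

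\step{(3) An elliptic--transport system.} Let
\[
 \Box=T^2+x^2\dv_\Sph(q_x^{-1}d\,\cdot\,),\qquad U=(K,\pa^{\leq1}\alpha),\qquad U'=(k,\tr K).
\]
Apply $T$ to \eqref{La}. The principal part of $-2\Ric'K$ is
\[
 \Delta K-2\nabla_{(i}(\dv K)_{j)}+\nabla^2\tr K .
\]
Eliminate $\dv K$ from it using \eqref{Lc}, and differentiate \eqref{Ld} once. This gives the first of the inequalities
\begin{equation}\label{sys}
 |\Box U|\lesssim|\pa^{\leq1}U|+|\pa^{\leq2}U'|,\qquad|T\pa^{\leq2}U'|\lesssim|\pa^{\leq2}U|+|\pa^{\leq2}U'|.
\end{equation}
The second follows by differentiating $Tk=K$ and \eqref{Lb}.

\step{(4) The Carleman estimate.} Use the norm of $L^2(\frac{dx}x\,d\mathrm{vol}_\Sph)$. Let $u$ be supported in a small collar and vanish to infinite order at $x=0$. For $t\geq1$, put $v=x^{-t}u$ and $S=\Box+t^2$. Then $x^{-t}\Box u=Sv+2tTv$. Since $Tq_x=O(x^{3/2})$, integration by parts gives
\[
 \langle Sv,Tv\rangle=\tfrac12\int T(x^2q_x^{-1})(dv,dv)\geq\tfrac12\|x\,dv\|^2,
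\]
with $d$ the differential on $\Sph$. Therefore
\[
 \|x^{-t}\Box u\|^2\geq\|Sv\|^2+4t^2\|Tv\|^2+2t\|x\,dv\|^2 .
\]
We also have $t^2\|v\|^2=\langle Sv,v\rangle+\|Tv\|^2+\|x\,dv\|^2$, and the elliptic estimate $\|\pa^{\leq2}v\|\lesssim\|Sv\|+t^2\|v\|$. Together these give
\[
 \sum_{j=0}^2t^{3-2j}\|x^{-t}\pa^{\leq j}u\|^2\lesssim\|x^{-t}\Box u\|^2 .
\]
Moreover $t\|x^{-t}u\|\leq\|x^{-t}Tu\|$. Let $\chi$ be a cutoff to the collar, equal to $1$ for $x\leq x_1$. By \eqref{sys}, for large $t$,
\begin{align*}
 t^2\|x^{-t}\pa^{\leq2}(\chi U')\|^2&\lesssim\|x^{-t}\pa^{\leq2}(\chi U)\|^2+x_1^{-2t},\\
 t\|x^{-t}\pa^{\leq1}(\chi U)\|^2+t^{-1}\|x^{-t}\pa^{\leq2}(\chi U)\|^2&\lesssim\|x^{-t}\pa^{\leq2}(\chi U')\|^2+x_1^{-2t}.
\end{align*}
Thus $\|x^{-t}\chi(U,U')\|\lesssim x_1^{-t}$. Letting $t\to\infty$ shows that $k$ and $\alpha$ vanish for $x<x_1$.
\end{proof}

\begin{lemma}[Global continuation]\label{Global}
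Let $\delta>0$. If $w\in\cA_{-1-\delta}$ solves $Lw=0$ and vanishes near $x=0$, then $w=DX$ with $X\in H^\infty_{-1-\delta}$.
\end{lemma}

\begin{proof}
We use the continuation argument of Nomizu \cite{Nom}. In harmonic coordinates for $h$, the static equations are an analytic elliptic system, so $V,h,\phi$ are analytic \cite{Mor}. On a small coordinate ball, solve $GX_1=\beta w$. Then $w_1=w-DX_1$ satisfies $Pw_1=0$, so it is analytic.

The equation $DX=w_1$ prescribes $\cL_Xh$. This implies a linear ODE along each curve for the $1$-jet of $X$, of the form
\begin{equation}\label{prol}
 \nabla\nabla X=\mathrm{Rm}(h)*X+\nabla(\cL_Xh)\text{-terms}.
\end{equation}
Given a solution near one point of the ball, integrate \eqref{prol} along the rays from that point. The result is an analytic extension, which solves $DX=w_1$ on the whole ball by analyticity. Hence germs of solutions of $DX=w$ continue uniquely along all paths. Since $\Sigma$ is simply connected, the germ $X=0$ near infinity extends to a global solution.

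In the throat, $\mathrm{Rm}(h)(\pa_s,\cdot)$ decays exponentially. Along the lines $\theta=\mathrm{const}$, the system \eqref{prol} is therefore an exponentially small perturbation of a nilpotent one, and its propagator grows more slowly than any exponential. Duhamel's formula gives $X\in H^0_{-1-\delta}$. Finally, $GX=\beta w$ gives $X\in H^\infty_{-1-\delta}$.
\end{proof}

\section{Generic boundary data}\label{SG}

We now prove Theorem~\ref{ThmA}. For a small vector field $X$, let $f_X(p)=\exp_p^hX(p)$. The expression $f_X^*(\Psi_{b,a}+u)-\Psi_{b,a}$ is a $C^1$ function of
\[
 (b,a,u,X)\in C^8\times\R_+\times H^8_\delta\times H^6_\delta,\qquad\delta>0,
\]
with values in $H^5_\delta$. This follows from the Sobolev multiplication and composition estimates, which hold uniformly on unit balls of $(\Sigma,h)$.

\subsection{The leading term at the horizon}

\begin{lemma}[Expansion in the throat]\label{Expansion}
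Let $\Psi$ be a static extremal black hole. After pulling back by a diffeomorphism which is the identity outside the throat and $O(\rho^\eps)$-close to it in the throat, we have
\[
 \Psi-\Psi_{b,a}-\chi\rho^\gamma u_Y\in\cA_\delta
\]
for some $\delta>\gamma$ and some, possibly vanishing, harmonic $Y$ of degree $2$. Here $\chi$ is a cutoff to the throat.
\end{lemma}

\begin{proof}
Take $\eps<\gamma$ in Definition~\ref{Def}. On a half-cylinder $s<s_0$, the operator $G_0\colon H^6_\eps\to H^4_\eps$ has a bounded right inverse, obtained by extension to the full cylinder. After translating $s_0$ to $0$ and rescaling $\tau$, the norm of $\Psi-\Psi_{b,a}$ tends to zero as $s_0\to-\infty$. The implicit function theorem gives a small $X\in H^6_\eps$ with $\beta_0(f_X^*\Psi-\Psi_{b,a})=0$. This equation is elliptic in $X$, so $X\in H^\infty_\eps$ on a smaller half-cylinder. Cut off $X$ and replace $\Psi$ by $f_X^*\Psi$.

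For small $\rho$, the difference $u=\Psi-\Psi_{b,a}$ now solves $P_0u=\mathcal Q(u)$, where $\mathcal Q$ is at least quadratic in $u$ and its first two derivatives. So $u\in H^\infty_\eps$ implies $P_0u\in H^\infty_{2\eps}$. Shifting the contour in the inverse Mellin transform improves the decay of $u$ by any amount less than $\eps$, up to the residues at indicial roots. After finitely many steps the contour crosses $\gamma$, and Lemma~\ref{Roots} gives the claim.
\end{proof}

\begin{prop}[Singularity]\label{Sing}
If $Y\neq0$ in Lemma~\ref{Expansion}, then both conclusions of Theorem~\ref{ThmA} hold.
\end{prop}

\begin{proof}
Rescale the metric as in the proof of Lemma~\ref{Roots}.

\step{(1) Timelike geodesics.} A unit timelike geodesic of energy $E>0$ has spatial momentum $p$ with $V^2|p|_h^2=E^2-V^2$. In particular it stays away from $x=0$. If it is incomplete, it must eventually leave every compact subset of $\Sigma$, so $\rho\to0$. In the throat, put $\xi=\rho p_s$ and $\eta=\rho p_\theta$, and let a prime denote $\rho$ times the derivative in proper time. Hamilton's equations give
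\[
 \xi^2+|\eta|^2=E^2+O(\rho^\gamma),\qquad s'=\xi+O(\rho^\gamma),\qquad\xi'=\xi^2-E^2+O(\rho^\gamma).
\]
For small $\rho_1$, the region $\mathcal T=\{\rho<\rho_1,\ \xi<-E/2\}$ is thus forward invariant, and every geodesic with $\rho\to0$ enters it. Every geodesic in $\mathcal T$ is incomplete, with remaining proper time $\lambda\lesssim\rho$.

In $\mathcal T$, use $\sigma=-s$ as the parameter and solve the constraint for $\xi=-H(s,\theta,\eta)$. Here $H=\sqrt{E^2-|\eta|^2}+O(\rho^\gamma)$, with the same bound on the derivatives of the error. The equations become
\begin{equation}\label{flow}
 \frac{d\theta}{d\sigma}=-\pa_\eta H,\qquad\frac{d\eta}{d\sigma}=-\eta+\pa_\theta H .
\end{equation}
Hence $\frac d{d\sigma}|\eta|^2=-2|\eta|^2+O(\rho^\gamma|\eta|)$. Since $\gamma<1$, we get $\eta=O(\rho^\gamma)$. It follows that $\theta$ converges and that $\rho\sim E\lambda$.

The variational equation of \eqref{flow} has the matrix $\left(\begin{smallmatrix}0&*\\0&-1\end{smallmatrix}\right)$, with a constant upper right block, plus $O(e^{-\gamma\sigma})$. If $\sigma_0$ is large, then $\pa\theta(\sigma)/\pa\theta(\sigma_0)$ is therefore close to the identity for all $\sigma\geq\sigma_0$. Consequently, when we vary $\theta(\sigma_0)$ slightly and fix $\eta(\sigma_0)$ and $E$, the limit point on $\Sph$ varies injectively.

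\step{(2) The curvature.} Normalize $u_Y$ by $\alpha=1$ in \eqref{matrix}. Since $p=4\kappa-\gamma(\gamma+1)>0$, we have
\[
 m_0=-4e/p\neq0,\qquad k_S=8e(\gamma+1)(p+4e^2)/p^2,\qquad k_H^\circ=k_S^\circ=0.
\]
The relation $n(n+2)=2(1+\kappa)\nu$ is equivalent to $\nu m_0+\gamma k_S/2=0$.

Let $l=e_0-e_1$ be the ingoing null vector in the static orthonormal frame of the Lorentzian throat, and let $e_A$, $A=2,3$, be tangent to $\Sph$. The throat curvature satisfies $R(e_A,l)=0$. Up to an overall sign, the first variation of $R(e_A,l,e_B,l)$ in the direction of the metric part $k$ of $\rho^\gamma u_Y$ is then
\[
 \tfrac12\bigl(\nabla_l\nabla_Ak_{Bl}+\nabla_l\nabla_Bk_{Al}-\nabla_A\nabla_Bk_{ll}-\nabla_l\nabla_lk_{AB}\bigr).
\]
We have $k_{ll}=0$ and $\rho^\gamma\omega^1=d(\rho^\gamma)/\gamma$. Also $\nabla^2\rho=\rho\,\mathbf g_H$ on $\mathrm{AdS}_2$, so $\nabla^2(\rho^\gamma)(l,l)=\gamma(\gamma-1)\rho^\gamma$. The variation therefore equals
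\begin{equation}\label{dR}
 (\gamma-1)\rho^\gamma\bigl(m_0\nabla^2Y-\tfrac14\gamma k_SYg_S\bigr)_{AB}=(\gamma-1)m_0\rho^\gamma(\nabla^2Y)^\circ_{AB}.
\end{equation}

By step (1), $\dot c=(E/V)(l'+O(\rho^2))$, where $l'=l+O(\rho^\gamma)$ is null for $\mathbf g$. Choose orthonormal vectors $e_A'=e_A+O(\rho^\gamma)$ orthogonal to $l'$. Then
\[
 \tr R_{l'}^2=\sum_{A,B}R(e_A',l',e_B',l')^2 .
\]
The throat curvature is a combination of the squares of the area forms of the two factors. Both forms are $O(\rho^\gamma)$ on $(e'_A,l')$, so it contributes only $O(\rho^{2\gamma})$ to $R(e_A',l',e_B',l')$. Thus this component is given by \eqref{dR} up to sign and $o(\rho^\gamma)$. As $\rho^2=o(\rho^{2\gamma})$, we obtain \eqref{tidal}.

If $Y$ is the restriction of a trace-free quadratic form on $\R^3$, then $(\nabla^2Y)^\circ(\theta)=0$ exactly when this form is a multiple of the metric on $\theta^\perp$. There are at most two such planes. The density statement follows from the injectivity in step (1).

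\step{(3) Inextendibility.} Suppose that there is a $C^2$ extension, and let $p$ be a boundary point of the original spacetime. Join $p$ to a nearby point $p'$ by a timelike geodesic. The timelike geodesics from $p'$ fill a neighborhood of $p$. So, whether or not $p'$ is in the original spacetime, some timelike geodesic $c$ starts in it and leaves it.

Perturb $c$ as in step (1), at a point of $\mathcal T$ close to its exit. The perturbed geodesics exist in the extension for a fixed proper time, with velocities in a compact set. They leave the original spacetime earlier, since $\lambda\lesssim\rho$. Hence $\tr R_{\dot c}^2$ is bounded along all of them. But all except at most four have limit points at which $(\nabla^2Y)^\circ\neq0$. This contradicts \eqref{tidal}.
\end{proof}

\subsection{Transversality}

Fix a solution $\Psi=\Psi_{b_0,a_0}+u_0$ with $u_0\in\cA_\delta$, where $\delta$ is as in Proposition~\ref{Index}. Let $\Pi$ be the orthogonal projection of $H^3_\delta$ onto $\ker B$. For $(b,a,v)\in C^8\times\R\times\cS$ near $(b_0,a_0,0)$, set
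\begin{equation}\label{F}
 \cF(b,a,v)=\Pi\,\cE(\Psi_{b,a}+u_0+v)\in\ker B .
\end{equation}
The error $\cE(\Psi_{b,a})$ vanishes in the throat and is $O(x^2)$ at infinity, so it lies in $H^3_\delta$. Since $H^3_\delta$ is an algebra, $\cF$ is smooth. By Proposition~\ref{Index}, its derivative in $(a,v)$ is Fredholm, with
\begin{equation}\label{ind}
 \ind d_{a,v}\cF=3\quad(\delta<\gamma),\qquad\ind d_{a,v}\cF=-2\quad(\delta>\gamma).
\end{equation}

\begin{prop}[Surjectivity]\label{Surj}
The full derivative of $\cF$ at $(b_0,a_0,0)$ is onto.
\end{prop}

\begin{proof}
Its range is closed. A functional on $\ker B$ which annihilates the range has the form $\langle J\,\cdot,w\rangle$ with $w\in H^{-3}_{-1-\delta}$. It annihilates $L\cS=LH^5_\delta$, so $Lw=0$. Subtracting $DX$ from $w$, with $X\in H^{-2}_{-1-\delta}$, does not change the functional. Since $G$ is Fredholm at this weight, we can arrange that $\beta w\in C_c^\infty$. Then $Pw\in C_c^\infty$, and $w\in\cA_{-1-\delta}$ by Lemma~\ref{Fred}. Put $w$ in normal gauge, so that \eqref{exp} holds.

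Let $\dot\Psi$ be the derivative of $\Psi_{b,a}$ in a smooth direction $(\dot q,\dot\mu)$. It vanishes in the throat, and near infinity it equals $(x^{-2}\dot q,\dot\mu\,d\tau)$ to leading order. Apply Green's formula on $\{x>x_0\}$ and let $x_0\to0$. The boundary has area of order $x_0^{-3}$. The metric parts of $\dot\Psi$ and $w$ have sizes $1$ and $x^3$, and the potential parts have sizes $x$ and $x^2$. Terms which couple the two parts carry a factor $|F|=O(x^{3/2})$ and tend to zero, as do terms with tangential derivatives. Only the indicial operator of $L$ at $x=0$ contributes. It acts by $-\frac12T(T-3)$ on trace-free tangential tensors, which it does not couple to the other components, and by $-(T-1)(T-2)$ on $\alpha$. Therefore
\[
 0=\langle JL\dot\Psi,w\rangle=\int_\Sph\bigl(c_1\langle\dot q,k_3\rangle+c_2\,\dot\mu\,\alpha_2\bigr)\,d\mathrm{vol}_q
\]
with nonzero constants $c_1,c_2$. So $\alpha_2$ and the spatial part of $k_3$ vanish. Since $k_3$ is static and trace-free, $k_3=0$.

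By Proposition~\ref{UC} and Lemma~\ref{Global}, $w=DX$ with $X\in H^\infty_{-1-\delta}$. Thus the functional is zero.
\end{proof}

\begin{proof}[End of proof of Theorem~\ref{ThmA}]
For rational $\delta$, let $Z_\delta$ be the set of $(b,a,u)\in\cB\times\R_+\times\cA_\delta$ such that $\cE(\Psi_{b,a}+u)=0$ and $\gamma(a)<\delta<\gamma'(a)$. Give it the topology of $C^8\times\R\times H^8_\delta$, which is second countable. By Lemma~\ref{Expansion} and Proposition~\ref{Sing}, a black hole which violates the conclusions of the theorem has $Y=0$, and so it is represented in some $Z_\delta$. It therefore suffices to show that each $(b_0,a_0,u_0)\in Z_\delta$ has a neighborhood whose projection to $\cB$ is nowhere dense.

Let $(b,a,u)\in Z_\delta$ be close to $(b_0,a_0,u_0)$. Since $D$ is an isomorphism from $H^6_\delta$ onto a complement of $\cS$, the implicit function theorem gives a small $X$ such that
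\[
 f_X^*(\Psi_{b,a}+u)=\Psi_{b,a}+u_0+v
\]
with $v\in\cS$ small. Then $\cF(b,a,v)=0$.

By Proposition~\ref{Surj} and \eqref{ind}, the zero set of $\cF$ is locally a Banach manifold, and its projection to the $C^8$ boundary data is a Fredholm map of index $-2$. We conclude as in \cite{Sm}. Let $W'$ be the range of the differential of this projection. Choose a complement $W$ consisting of smooth data, and put $d=\dim W$. In suitable local coordinates, the projection is
\[
 W'\times\R^{d-2}\ni(b',t)\mapsto b_0+b'+\varphi(b',t),\qquad\varphi(b',t)\in W,
\]
with $\varphi$ smooth. The image of a product of small closed balls is closed in $C^8$, and it meets each translate of $W$ in a Lebesgue null set. Its intersection with $\cB$ is thus closed and has empty interior.
\end{proof}

\section{Deformations of Reissner--Nordstr\"om--AdS}\label{SE}

Let $\Psi$ now be the solution \eqref{RN}. Choose $s$ so that $\rho=(r-a)/(\kappa a^2)$ in the throat and \eqref{FG} holds near infinity, where $x\sim1/r$. Fix $0<\delta<\gamma$.

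\begin{prop}[Nondegeneracy]\label{Nondeg}
The kernel of $d_{a,v}\cF$ at $\Psi$ has dimension at most $3$.
\end{prop}

\begin{proof}
The kernel consists of the solutions $w=\dot a\,\pa_a\Psi_{b,a}+v$ of $Lw=0$, with $v\in H^5_\delta$, taken modulo $DH^6_\delta$. By Lemma~\ref{Fred}, each class has a representative with $v\in\cA_\delta$ in normal gauge, and this satisfies \eqref{exp}. The kernel is a representation of $O(3)$, so we may assume that $w$ is built from a single harmonic $Y$ of degree $\ell$. If $\ell\geq1$, then $\dot a=0$. Put $\ell_*=(\ell-1)(\ell+2)$.

Write $g=e^{2U}d\tau^2+e^{-2U}\tilde h$. The field equations include
\begin{equation}\label{red}
 \Ric(\tilde h)=2\,dU^2-2e^{-2U}d\phi^2-6e^{-2U}\tilde h,\qquad\dv_{\tilde h}(e^{-2U}d\phi)=0 .
\end{equation}
For \eqref{RN} we have $e^{2U}=f$ and $\tilde h=dr^2+Ng_\Sph$, where $N=r^2f$.

\step{(1) Odd perturbations.} Integrating from infinity, subtract $D(X_3(r)\,{*}\nabla Y)$ to remove the mixed component of $w$. The function $X_3$ vanishes for large $r$, and in the throat it is a constant plus an element of $H^\infty_\delta$. What remains is $r^2k_2(r)\cL_{*\nabla Y}g_\Sph$, which is zero for $\ell=1$. For $\ell\geq2$, the mixed component of \eqref{red} gives $\ell_*k_2'=0$, so $k_2=0$. The decay of $w$ then forces the constant in $X_3$ to vanish, and $w\in DH^6_\delta$. For $\ell=1$, the class of $w$ is determined by the limiting rotation field at $\rho=0$. This accounts for at most three dimensions.

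\step{(2) Even perturbations with $\ell\geq1$.} We claim that after subtracting $DX$, with $X=X_1(r)Y\pa_r+X_2(r)\nabla Y$, the perturbation has the form
\begin{equation}\label{RW}
 \dot U=u(r)Y,\qquad\dot\phi=\psi(r)Y,\qquad\dot{\tilde h}=2N\sigma(r)Yg_\Sph .
\end{equation}
For $\ell\geq2$, use the gauge of Regge--Wheeler \cite{RW}: choose $X_2$ to remove the trace-free angular component, and then $X_1$ to remove the mixed one. The trace-free angular part of \eqref{red} then gives $\dot{\tilde h}_{rr}=0$. For $\ell=1$, there is no trace-free angular component. We choose $X_1$ to remove $\dot{\tilde h}_{rr}$ and then $X_2$ to remove the mixed component, integrating from $r=a$.

In both cases $X\in H^\infty_\delta$ in the throat, and $X_1,X_2$ are bounded at infinity. As $r\to a$, we have $u,\sigma=O(\rho^\delta)$ and $\psi=O(\rho^{1+\delta})$. As $r\to\infty$, \eqref{exp} gives $u,\psi,\ell_*\sigma=O(r^{-1})$.

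The mixed component and the angular trace of the first equation in \eqref{red}, and the second equation, linearize to
\begin{equation}\label{ode}
\begin{gathered}
 N\sigma'=2Q\psi-r^2f'u,\qquad(N^2\sigma')'=\ell_*N\sigma-12r^2Nu,\\
 \bigl(r^2\psi'+2Q(\sigma-u)\bigr)'=(\ell_*+2)\psi/f .
\end{gathered}
\end{equation}
Put $\Theta=(r^2f')^2-4Q^2f$, $\Gamma=\Theta/N$ and $\omega=N'/N$. From \eqref{RN}, we find
\[
 \Theta(a)=0,\qquad\Theta'=12r^4f',\qquad\omega'=-(\Gamma+2)/N,\qquad\frac{f'}f\geq\frac{2a}{r(r-a)} .
\]
Integration gives $\Theta\leq12r^4f$. Also
\[
 (\Theta-12a^2N)'=12rf\bigl(r(r^2-a^2)f'/f-2a^2\bigr)\geq0 .
\]
Hence
\begin{equation}\label{Gamma}
 12a^2\leq\Gamma\leq12r^2 .
\end{equation}
In terms of $\xi=2fu/f'$, $\chi=\psi-Q\xi/r^2$ and $\pi=r^2\chi'+Q\xi'$, the system \eqref{ode} reads
\begin{gather*}
 N\sigma'=2Q\chi-\tfrac12\Gamma\xi,\qquad\ell_*\sigma=2Q(\chi'+\omega\chi)-\tfrac12\Gamma\xi',\\
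 \pi'=Q\omega\xi'+N^{-1}\bigl((\ell_*+2)r^2\chi-4Q^2\chi+\ell_*Q\xi\bigr).
\end{gather*}
Let $c=a^2/Q$ and $\zeta=\xi-c\chi$, and define
\[
 I=\pi\chi+\tfrac12\ell_*\sigma(c\chi-\zeta)-a^2\omega\chi^2 .
\]
On differentiating and inserting the three equations, all cross terms cancel, leaving
\begin{align*}
 I'&=\Bigl(r^2+2a^2-\frac{c^2\Gamma}4\Bigr)\Bigl(\chi'^2+\frac{\ell_*\chi^2}N\Bigr)+\frac\Gamma4\Bigl(\zeta'^2+\frac{\ell_*\zeta^2}N\Bigr)\\
 &\qquad+\bigl(2(r^2-a^2)+a^2(\Gamma-12a^2)\bigr)\frac{\chi^2}N .
\end{align*}
All coefficients are positive, by \eqref{Gamma} and $c^2<\frac13$. At the horizon, $\chi,\xi=O(\rho^{1+\delta})$ and $\pi=O(\rho^\delta)$. At infinity, $\chi=O(r^{-1})$ and $\xi,\pi=O(1)$. So $I\to0$ at both ends, and $I'=0$. It follows that $\chi=\xi=0$, and then $\sigma=0$.

We have shown that $w=DX$. Since $w$ is in normal gauge, \eqref{normal} shows that $X_1/\sqrt f$ is constant for large $r$, hence zero. Then $X_2$ is constant for large $r$, and it vanishes there because $w$ decays. Thus $X\in H^6_\delta$.

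\step{(3) Spherically symmetric perturbations.} Subtract $D(X_1\pa_r)$, with $X_1(a)=0$, to arrange $\dot{\tilde h}_{rr}=0$. The result is a variation among metrics $\hat f\,d\tau^2+\hat f^{-1}dr^2+R^2g_\Sph$. For these, the field equations include the regular ODE system
\[
 R''=0,\qquad(R^2\phi')'=0,\qquad(\hat fRR')'=1+3R^2-R^2\phi'^2 .
\]
Its solutions are
\[
 R=c_0+c_1r,\qquad c_1^2\hat f=1+R^2-\frac{2M}R+\frac{Q^2}{R^2},\qquad\phi=c_2-\frac Q{c_1R}.
\]
So the variation is given by $(\dot c_0,\dot c_1,\dot c_2,\dot M,\dot Q)$, and $\dot c_0+a\dot c_1=\dot a$. Since the boundary data are fixed, $\dot c_1=\dot c_2=0$. Boundedness of $w$ in the throat requires $\dot{\hat f}=O(\rho^2)$ and $\dot\phi=O(\rho)$. The first condition says that $(M,Q)$ varies within the family \eqref{RN}, with radius changing at the rate $\dot a$. The second then says that the variation of $Q/a=\sqrt{1+3a^2}$ vanishes. Thus $\dot a=0$, and $w=D(X_1\pa_r)$. As in step (2), $X_1\pa_r\in H^6_\delta$.
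\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmB}]
By \eqref{ind} and Proposition~\ref{Nondeg}, $d_{a,v}\cF$ is onto. For all $b$ which are $C^8$-close to $b_a$, the implicit function theorem gives $a'$ near $a$ and a small $v\in\cS$ such that $\Psi'=\Psi_{b,a'}+u_0+v$ satisfies $\Pi\cE(\Psi')=0$. The operator $B$ is bounded below on $\ker\Pi$, and $B_{\Psi'}$ is close to $B$ in operator norm. Therefore the Bianchi identity $B_{\Psi'}\cE(\Psi')=0$ implies $\cE(\Psi')=0$.

It remains to show that $v\in\cA_\delta$ when $b$ is smooth. Since $\beta v\in C_c^\infty$, we have
\[
 \cE(\Psi_{b,a'}+u_0+v)+(\tfrac12\cL_{\beta v}g,0)\in C_c^\infty .
\]
This is an elliptic system for $v$, and $\cE(\Psi_{b,a'}+u_0)\in\cA_\delta$. Uniform local elliptic regularity gives $v\in H^\infty_\delta$. The coefficients of the linearized system are uniformly $C^1$-close to those of $P$, so it still satisfies \eqref{coer}. The difference quotients of $v$ along a rotation field $Z$ solve an averaged linearized system whose right hand side is bounded in $H^0_\delta$. As in Lemma~\ref{Fred}, we obtain $\cL_Zv\in H^\infty_\delta$. Each iterated Lie derivative of $v$ solves the linearized system with a source built from lower order ones, so the same argument applies inductively. Hence $v\in\cA_\delta$, and $\Psi'$ is a static extremal black hole with boundary data $b$.
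\end{proof}

\end{document}
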